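\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defi}[teor]{Definition}
\newtheorem{rem}[teor]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fb}{\overline{\mathbb F}_2}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\lambda}

\title[Jacobians isogenous to powers of elliptic curves]{Jacobians isogenous to powers of ordinary elliptic curves in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every ordinary elliptic curve $E$ over an algebraically closed field of characteristic $2$ we write down a curve of genus $12$ whose Jacobian is isogenous to $E^{12}$. Hence the bound $g\le 11$ of Lu and Zuo, for Jacobians isogenous to a power of a generic complex elliptic curve, fails in positive characteristic. We also find all the genera that can be reached with elementary abelian covers of the line whose quadratic subcovers are rational or elliptic.
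\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field and $E$ an elliptic curve over $k$. For which $g$ is $E^g$ isogenous to the Jacobian of a (smooth, connected, projective) curve? This is the isotypic case of the question of Ekedahl and Serre on completely decomposable Jacobians \cite{es}. Large values of $g$ occur for special $E$. If $E$ is supersingular of characteristic $2$, every $g$ occurs, by a theorem of van der Geer and van der Vlugt \cite{gv2}. In odd characteristic $p$, Diem and Scholten obtained arbitrarily large $g$ with ordinary curves $E/\overline{\F}_p$ that depend on $g$ \cite{ds}.

The problem is much more rigid when $E$ is \emph{generic}, that is, when $j(E)$ is transcendental over the prime field. One is then asking for a modular curve contained generically in the Torelli locus, so that over $\mathbb C$ this is a case of the Coleman--Oort conjecture. The following is known:
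\begin{itemize}
\item the values $g\le3$ occur; see \cite{hlp} and, in characteristic $2$, \cite{nr};
\item $g$ is bounded if the curve and the isogeny have to be defined over a fixed base, as Kukulies showed by working over finite fields \cite{ku};
\item in characteristic zero one has $g\le 11$, by a theorem of Lu and Zuo \cite{lz}.
\end{itemize}
We know of no published example with $g\ge4$. The proof of Lu and Zuo depends on Hodge theory and on inequalities for complex surfaces, and it leaves open whether their bound holds in characteristic $p$. We show that it does not. Theorems \ref{thtwelve} and \ref{thlist} contain the following statement.\bigskip

{\bf Result.} {\em Let $k$ be algebraically closed of characteristic $2$, let $c\in k^*$, and let $E$ be the elliptic curve with $j(E)=c^{-3}$. The curve
$$
X_c\colon\quad y^4+y=c\left(x+\frac1{x^8+x^2}\right)
$$
has genus $12$, and its Jacobian is isogenous to $E^{12}$.

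Suppose that $E$ is generic. There is a $(\Z/2\Z)^r$-cover of the line, for some $r$, with quadratic subcovers of genus at most one and Jacobian isogenous to $E^g$, if and only if the positive integer $g$ belongs to $\{1,2,3,4,6,8,12\}$.}\bigskip

The second assertion concerns only covers of this kind. We do not know if some other curve in characteristic $2$ goes beyond genus $12$.

The construction also bears on the number of curves that share a Jacobian. This number is known to be unbounded in genus $2$ and $3$ (see \cite{howe} and its references), and Ciliberto and van der Geer found examples of non-uniqueness in genus $4$ \cite{cg}.\bigskip

{\bf Corollary.} {\em For every $N$ there are $N$ pairwise non-isomorphic curves of genus $12$ over $\fb$ whose Jacobians are isomorphic as unpolarized abelian varieties.}\bigskip

We work with fibre products of the elliptic curves
$$
y^2+y=ax+b/x,
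$$
where $(a,b)$ runs over a finite additive group. Van der Geer and van der Vlugt used such fibre products in their study of Melas codes \cite{gv1}, and Nart and Ritzenthaler prescribed the elliptic quotients of the ones of genus $3$ \cite{nr}. The displayed curve depends only on $ab$. Thus the task is to find additive structure in the set of values of $j^{-1/2}$ on an isogeny class. The four curves $3$-isogenous to a given one yield an affine line over $\F_4$. Since inversion in $\F_4^*$ extends to an additive map, each point of this line can be used three times.

In Sec.~1 we describe the invariants of the curves isogenous to a given ordinary curve. In Sec.~2 we find, for a generic curve, the affine spaces contained in this set of invariants. These results are applied in Sec.~3 to construct and classify the covers, which fall into two types. In Sec.~4 we deduce the statements above, together with a version over finite fields.

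\section{Ordinary elliptic curves in characteristic $2$}
Throughout the paper $k$ is an algebraically closed field of characteristic $2$, and $\sim$ denotes isogeny. Unless otherwise stated, vector spaces and affine spaces are taken over $\F_2$.

\subsection*{Artin--Schreier models}
An elliptic curve $E/k$ is ordinary if and only if $j(E)\ne0$. In this case we call $j(E)^{-1/2}$ the \emph{invariant} of $E$. For $u\in k^*$ consider
$$
E_u\colon\quad y^2+y=x+u/x .
$$
The substitution $X=x$, $Y=xy+u$ gives the model $Y^2+XY=X^3+u^2$. Hence $E_u$ is the ordinary curve with invariant $u$. For $ab\ne0$, rescaling $x$ identifies the curve $y^2+y=ax+b/x$ with $E_{ab}$.

\begin{lem}\label{twist}
Let $q$ be a power of $2$. An ordinary elliptic curve $E/\F_q$ with invariant $u$ is $\F_q$-isomorphic to $E_u$ if and only if $4$ divides $|E(\F_q)|$.
\end{lem}

\begin{proof}
On $E_u$ the duplication formula is $X(2P)=X^2+u^2/X^2$, and the point of order two has $X=0$. Thus the rational point $(X,Y)=(\sqrt u,u)$ has order four. The only other curve over $\F_q$ with invariant $u$ is the quadratic twist of $E_u$, which has $2q+2-|E_u(\F_q)|\equiv2\pmod 4$ points.
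\end{proof}

The next proposition is the modular equation of level $3$ reduced modulo $2$. The same polynomial appears in the work of Nicolas and Serre \cite{ns}, and the corresponding identity between Kloosterman sums is due to Helleseth and Zinoviev \cite{hz}.

\begin{prop}\label{three}
The invariants of the quotients of $E_u$ by its four subgroups of order $3$ are the four roots of $v^4+uv+u^4$. They form a set $a+\F_4h$ with $h^3=u$.
\end{prop}

\begin{proof}
The polynomial $e^4+e^3+u$ has four distinct roots $e$. For each of them, the curve $y^2+xy+e^2y=x^3$ has $c_4=1$ and $\Delta=e^6(1+e^2)$, so that its invariant is $e^3(1+e)=u$. The point $(0,0)$ has order $3$. By V\'elu's formulas the quotient by this point has $c_4=1$ and $\Delta=e^2(1+e^2)^3$, so that its invariant is $v=e(1+e)^3$.

Now $u+v=e(1+e)$, whence $(u+v)^4=uv$. Moreover $e^2=u/(u+v)$, so the four values of $v$ are distinct, and they account for all four subgroups. The differences of the roots of $v^4+uv+u^4$ are the roots of $v^4+uv$, which form the set $\F_4h$.
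\end{proof}

\subsection*{The isogeny class of a generic curve}
Let $\Omega$ be an algebraic closure of $\fb((T))$, with its natural valuation. Fix a compatible system of roots of $T$, and put
$$
\Gamma=\{\zeta T^r\mid \zeta\in\fb^{\,*},\ r\in\Q_{>0}\},\qquad
\theta(z)=\sum_{n\ge1,\ n\text{ odd}}z^{n^2}\quad(z\in\Gamma).
$$
The leading term of $\theta(z)$ is $z$. In particular $\theta$ is injective on $\Gamma$, and $\theta(T)$ is transcendental over $\F_2$.

Let $E=E_u$ be generic, and let $S\subseteq k^*$ be the set of invariants of the curves isogenous to $E$. This set lies in the algebraic closure of $\F_2(u)$. We embed that field in $\Omega$ in such a way that $u=\theta(T)$.

\begin{prop}\label{tate}
We have $S=\{\theta(z)\mid z\in\Gamma\}$. If $\ell$ is an odd prime, the quotients of $E_{\theta(z^\ell)}$ by its subgroups of order $\ell$ have invariants $\theta(z^{\ell^2})$ and $\theta(\zeta z)$, where $\zeta^\ell=1$.
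\end{prop}

\begin{proof}
In characteristic $2$, the Tate curve with parameter $w$ has $c_4=1$. By Jacobi's identity for $\prod(1-x^n)^3$, its discriminant is
$$
w\prod_{n\ge1}(1-w^n)^{24}=w\prod_{n\ge1}(1-w^{8n})^3=\sum_{m\ge0}w^{(2m+1)^2}.
$$
Hence the Tate curve with parameter $z^2$ has invariant $\theta(z)$. The curves over $\Omega$ isogenous to the Tate curve with parameter $w$ are the Tate curves whose parameter $w'$ satisfies $(w')^m=w^n$ for some positive integers $m,n$. The quotients by subgroups of order $\ell$ have as parameters $w^\ell$ and the $\ell$-th roots of $w$ \cite{tate}. Both assertions follow.
\end{proof}

\section{Affine spaces of invariants}\label{secaff}
In this section $E$ is generic, and $S$ is the set described in Proposition \ref{tate}.

\begin{lem}\label{parity}
If a sum of $m$ elements of $S$, not necessarily distinct, is zero, then $m$ is even.
\end{lem}

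\begin{proof}
Write the elements as $\theta(\zeta_iT^{r_i})$. Call two indices $i,i'$ equivalent if $r_i/r_{i'}$ is the square of a quotient of odd integers. Series with inequivalent indices have no exponent in common, so we may assume that there is only one class. Then $r_i=r/d_i^2$ for some $r\in\Q_{>0}$ and odd positive integers $d_i$. Choose an odd $N\ge1$ such that $\zeta_i^N=1$ for all $i$. The coefficient of $T^{rN^2}$ in the $i$-th series is $\zeta_i^{(d_iN)^2}=1$. Therefore $m$ is even.
\end{proof}

For $\ell\in\{3,7\}$ and $z\in\Gamma$, we call the subset
$$
\Sigma_\ell(z)=\{\theta(z^{\ell^2})\}\cup\{\theta(\zeta z)\mid \zeta^\ell=1\}
$$
of $S$ an \emph{$\ell$-star}. Put $\varphi_\ell(z)=\theta(z)+\theta(z^{\ell^2})$. This is the sum of the $z^{n^2}$ over the $n\ge 1$ prime to $2\ell$:
$$
\varphi_3(z)=z+z^{25}+z^{49}+\cdots,\qquad \varphi_7(z)=z+z^9+z^{25}+\cdots .
$$

\begin{lem}\label{stars}
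The star $\Sigma_\ell(z)$ is an affine space with $\ell+1$ elements, and its direction is $\{0\}\cup\{\varphi_\ell(\zeta z)\mid\zeta^\ell=1\}$. Two different stars have at most one element in common.
\end{lem}

\begin{proof}
The $\ell$-th roots of unity, together with $0$, form the field $\F_{\ell+1}$. Every nonzero square modulo $3$ or $7$ is congruent to a power of $2$. Hence $\zeta\mapsto\varphi_\ell(\zeta z)$ is an injective additive map on $\F_{\ell+1}$, if we put $\varphi_\ell(0)=0$. The star is the translate of its image by $\theta(z^{\ell^2})$.

Let $\theta(z')$, $\theta(z'')$ be two elements of $\Sigma_\ell(z)$. Either $z'/z''$ is a root of unity of order $\ell$, or the valuations of $z'$, $z''$ are in the ratio $\ell^{\pm2}$. In both cases the pair determines $\ell$, and an element of least valuation among $z',z''$ is equal to $z$ up to an $\ell$-th root of unity. Thus the pair determines the star.
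\end{proof}

To show that there are no other affine spaces in $S$, we need three power sums.

\begin{lem}\label{sums}
Let $a\in\fb$, $e\in\fb\setminus\F_2$, $U=\{0,1,e,e+1\}$ and $p_m=\sum_{x\in U}(a+x)^m$.
\begin{enumerate}[a)]
\item $p_9=e^8+e$.
\item If $e\in\F_8$, then $p_{25}=(a^8+a)(e^2+e)$.
\item If $a=0$, then $p_{25}=(e^8+e)(e^2+e+1)^8$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants and additive functions of $x$ have sum zero over $U$. Since $(a+x)^9=(a^8+x^8)(a+x)$, we get
$$
p_9=\sum_{x\in U} x^9=1+e^9+(1+e)(1+e^8)=e+e^8 .
$$
For $x\in\F_8$ we have $(a+x)^{25}=(a^{16}+x^2)(a^8+x)(a+x)$. Only the term $(a^8+a)x^3$ contributes to the sum, and $\sum_{x\in U}x^3=e+e^2$. This gives b). Finally, if $a=0$ and $d=e^8$, then
$$
p_{25}=1+ed^3+(1+e)(1+d+d^2+d^3)=(e+d)(1+d+d^2),
$$
which is c).
\end{proof}

\begin{prop}\label{planes}
Every affine space $\calA\subseteq S$ with at least four elements is contained in a star.
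\end{prop}

\begin{proof}
Suppose first that $\calA=\{\theta(z_1),\dots,\theta(z_4)\}$ is a plane, so that its elements add up to zero. The $z_i$ of least valuation also add up to zero. Since they are distinct, there are three or four of them. Adjoin $0$ to them if there are three. We obtain an affine plane, which we can write as $(a+U)z$ with $z\in\Gamma$ and $a,U$ as in Lemma \ref{sums}. When $0$ has been adjoined we take $a=0$.

If all four $z_i$ have least valuation, then $p_{n^2}=0$ for every odd $n$. By items a) and b) of the lemma, $e$ and $a$ belong to $\F_8$. Hence $\calA\subseteq\Sigma_7(z)$.

If only $z_1,z_2,z_3$ have least valuation, then
$$
\sum_{n\text{ odd}}p_{n^2}z^{n^2}=\theta(z_4),\qquad p_1=0 .
$$
If $p_9=0$, then $e\in\F_8$. If $p_9\neq0$, then $z_4=p_9z^9$, so the right-hand side is a series in $z^9$ and $p_{25}=0$; by item c), $e\in\F_4$. In either case three elements of $\calA$ lie in a star. The fourth is their sum, and it lies in the same star by Lemma \ref{stars}.

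In general, fix two elements of $\calA$. Any other element spans with them a plane in $\calA$, which is contained in a star. By Lemma \ref{stars} this star is determined by the two fixed elements.
\end{proof}

\subsection*{Affine spaces with proportional directions}
\begin{lem}\label{proportional}
Let $K\subseteq k$ be a vector space with at least four elements, and let $b_1,b_2,b_3\in k^*$ satisfy $b_1+b_2+b_3=0$. Suppose that $\calA_i\subseteq S$ is an affine space with direction $b_iK$, for $i=1,2,3$. Then $\calA_1=\calA_2=\calA_3$ is a $3$-star, and $b_2/b_1\in\F_4$.
\end{lem}

\begin{proof}
By Proposition \ref{planes} each $\calA_i$ is contained in a star. Choose distinct nonzero $\kappa,\kappa'\in K$. The ratio $\rho=(b_i\kappa')/(b_i\kappa)$ does not depend on $i$. If $\calA_i$ is a $3$-star, then $\rho\in\F_4$, because $\varphi_3(\zeta z)=\zeta\varphi_3(z)$ for $\zeta^3=1$. If $\calA_i$ lies in a $7$-star, then $b_i\kappa=\varphi_7(w_i)$ and $b_i\kappa'=\varphi_7(e_iw_i)$ for some $w_i\in\Gamma$ and $e_i\in\F_8\setminus\F_2$. In this case
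$$
\rho=\frac{e_i+e_i^2w_i^8+\cdots}{1+w_i^8+\cdots}=e_i+(e_i^2+e_i)w_i^8+\cdots .
$$
Thus $\rho\notin\F_4$, and $\rho$ determines $w_i$. So if one $\calA_i$ lies in a $7$-star, all three do, and $w_1=w_2=w_3$. Then $b_1\kappa=b_2\kappa=b_3\kappa$, which contradicts $b_1+b_2+b_3=0$.

Hence $\calA_i=\Sigma_3(w_i)$, and we may choose $w_i$ so that $b_i\kappa=\varphi_3(w_i)$. The $w_i$ are distinct and $\sum_i\varphi_3(w_i)=0$. The leading terms show that
$$
(w_1,w_2,w_3)=(z,\,ez,\,(e+1)z)
$$
for some $z\in\Gamma$ and $e\in\fb\setminus\F_2$. The next two terms give $p_{25}=p_{49}=0$, in the notation of Lemma \ref{sums} with $a=0$. By item c), $e$ lies in $\F_4$ or in $\F_8$. If $e\in\F_8$, then $p_{49}=1+1+1\ne0$. Therefore $e\in\F_4$, the three stars coincide, and $b_2/b_1=e$.
\end{proof}

\section{Artin--Schreier covers with prescribed elliptic quotients}
By Artin--Schreier theory, a connected Galois cover $C\to\mathbb P^1$ with group $(\Z/2\Z)^r$ corresponds to an $r$-dimensional subspace $V$ of $k(x)/\{f^2+f\mid f\in k(x)\}$. We write $C=C_V$. Its quadratic subcovers are the curves $C_f\colon y^2+y=f$, for $f\in V\setminus\{0\}$. The pullbacks by the maps $\pi_f\colon C\to C_f$ define an isogeny
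\begin{equation}\label{decomp}
\prod_{f\in V\setminus\{0\}}\Jac(C_f)\longrightarrow\Jac(C_V),
\end{equation}
see \cite{kr,gs}. In particular, the genus of $C_V$ is the sum of the genera of the $C_f$. We have $(\pi_f)_*\pi_f^*=2^{r-1}$, and $(\pi_f)_*\pi_{f'}^*=0$ for $f\ne f'$. Hence the kernel of \eqref{decomp} is killed by $2^{r-1}$.

\begin{defi}
We say that $C_V$ is \emph{decomposed} if every $C_f$ has genus $0$ or $1$. A positive integer $g$ is \emph{attained} for $E$ if there is a decomposed cover with Jacobian isogenous to $E^g$.
\end{defi}

The main examples are the finite spaces $V$ of functions
\begin{equation}\label{twopoles}
f=\alpha(f)\,x+\beta(f)/x,\qquad \alpha(f),\,\beta(f)\in k .
\end{equation}
A nonzero function of this form has a simple pole, so its Artin--Schreier class is nonzero. Put $Q(f)=\alpha(f)\beta(f)$. The curve $C_f$ is rational if $Q(f)=0$, and otherwise it is the elliptic curve with invariant $Q(f)$.

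\begin{defi}
Let $V$ be a finite space of functions \eqref{twopoles} on which $\alpha$ is injective. We say that $C_V$ is of \emph{linear type} if $\beta(V)$ has dimension $1$, and of \emph{quadratic type} if $\beta(V)$ has dimension $2$.
\end{defi}

\begin{prop}\label{types}
Let $E$ be generic, and let $C_V$ be a decomposed cover with $\Jac(C_V)\sim E^g$ and $g\ge4$. After a change of the coordinate $x$, the cover is of linear or of quadratic type.
\end{prop}

\begin{proof}
Since $g\le2^r-1$, we have $r\ge3$. Represent a nonzero $f\in V$ by a function whose poles have odd orders $d_i$. The genus of $C_f$ is $\sum_i(d_i+1)/2-1$. A single triple pole gives a supersingular elliptic curve, which is excluded. Thus $f$ has at most two poles, and they are simple. Such a representative is unique up to a constant, so we may regard $V$ as a space of functions modulo constants.

For each branch point $P$, the functions regular at $P$ form a proper subspace $V_P$ of $V$. Suppose that there are three branch points. Then $V$ is the union of three proper subspaces. This forces them to be the three hyperplanes containing a subspace $W$ of codimension $2$. Each $f\notin W$ has poles at two of the three points, and hence nowhere else. These functions span $V$, so there is no further branch point. The elements of $W$ then have no poles. Hence $W=0$ and $r=2$, a contradiction.

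There are therefore at most two branch points, and we may assume that $V$ consists of functions \eqref{twopoles}. The map $Q$ is a product of two additive maps, so its sum over any $3$-dimensional affine subspace of $V$ is zero. Its values lie in $S\cup\{0\}$. By Lemma \ref{parity}, every such subspace contains an even number of $f$ with $Q(f)\ne0$. Equivalently, the indicator function $\chi\colon V\to\F_2$ of the set $\{Q\neq0\}$ is a polynomial of degree at most $2$.

Let $A=\Ker\alpha$ and $B=\Ker\beta$. Since $A\cap B=0$,
$$
\chi=1+\one_A+\one_B+\one_{\{0\}} .
$$
The degree of the indicator function of a subspace is its codimension. If $A$ and $B$ were both nonzero, $\chi$ would have degree $r\ge3$. Replacing $x$ by $1/x$ if necessary, we may assume that $A=0$. Then $\chi=1+\one_B$, so $B$ has codimension at most $2$. The codimension is not zero because $g>0$.
\end{proof}

\subsection{Covers of linear type}
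Here the invariants of the elliptic quotients form a single affine space.

\begin{teor}\label{thlinear}
For every ordinary $E$, the genera $1,2,4$ are attained by covers of linear type. If $E$ is generic, the genera attained by such covers are exactly $1,2,4,8$.
\end{teor}

\begin{proof}
After rescaling $x$, the covers of linear type are those with
$$
V=\F_2\,(ax+1/x)+Kx,
$$
where $K\subseteq k$ is a finite vector space and $a\notin K$. The invariants of the elliptic quotients are the elements of $a+K$, each taken once. Hence $g$ is attained by a cover of this type if and only if some affine space with $g$ elements consists of invariants of curves isogenous to $E$. Proposition \ref{three} provides such spaces with $1$, $2$ and $4$ elements. If $E$ is generic, Lemma \ref{stars} provides one with $8$ elements, and Proposition \ref{planes} shows that there is no larger one.
\end{proof}

\subsection{Covers of quadratic type}
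Let $u\in k^*$, and let $a+\F_4h$ be the set of roots of $v^4+uv+u^4$, with $h^3=u$. For an $\F_2$-subspace $K\subseteq\F_4h$ define
\begin{equation}\label{space}
V(a,K)=\{(\la a+\kappa)\,x+\la^2/x\mid \la\in\F_4,\ \kappa\in K\}.
\end{equation}
This is a vector space, because $\la\mapsto\la^2$ is additive. For $K=\F_4h$ it depends only on $u$, and we denote it by $V_u$.

\begin{teor}\label{thquadratic}
\mbox{}
\begin{enumerate}[a)]
\item The cover attached to $V(a,K)$ has genus $g=3|K|$, and each of its $g$ elliptic quotients $C_f$ is $3$-isogenous to $E_u$. In particular, the genera $3,6,12$ are attained for every ordinary curve.
\item Let $E$ be generic, and let $C_V$ be of quadratic type with $\Jac(C_V)\sim E^g$. Then $g\in\{3,6,12\}$. If $g=12$, then, after rescaling $x$, we have $V=V_u$ for some $u\in S$.
\end{enumerate}
\end{teor}

\begin{proof}
Let $f$ be the function in \eqref{space} attached to $(\la,\kappa)$. If $\la=0$, then $Q(f)=0$. If $\la\ne0$, then $\la^3=1$ and
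$$
Q(f)=a+\la^2\kappa\in a+\F_4h .
$$
By Proposition \ref{three}, this is the invariant of a curve $3$-isogenous to $E_u$. There are $3|K|$ functions with $\la\neq0$, so a) follows from \eqref{decomp}.

For b), let $b_1,b_2,b_3$ be the nonzero elements of $\beta(V)$, and let $K=\alpha(\Ker\beta)$. The map $Q$ sends $\beta^{-1}(b_i)$ bijectively onto an affine space $\calA_i\subseteq S$ with direction $b_iK$. Thus $g=3|K|$.

Suppose that $|K|\ge4$. By Lemma \ref{proportional}, the three spaces $\calA_i$ are one and the same $3$-star, so $|K|=4$ and $g=12$. By Propositions \ref{tate} and \ref{three}, this star is the set $a+\F_4h$ attached to some $u\in S$. The lemma also shows that $\beta(V)=\F_4b_1$, and we rescale $x$ so that $\beta(V)=\F_4$. For each $\la\in\F_4^*$, the elements of $V$ with $\beta(f)=\la^2$ are then the four functions with $\la^2\alpha(f)\in a+\F_4h$. These twelve functions span both $V$ and $V_u$.
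\end{proof}

\section{Jacobians in the isogeny class of a power of an elliptic curve}
The covers found in the last section are displayed in Table \ref{table}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline type&$r$&genus&elliptic quotients\\
\hline linear&$1,\,2,\,3$&$1,\,2,\,4$&$3$-isogenous to $E$\\
\hline linear&$4$&$8$&$7$-isogenous to $E$\\
\hline quadratic&$2,\,3,\,4$&$3,\,6,\,12$&$3$-isogenous to $E$\\
\hline
\end{tabular}\vskip.2cm
\caption{Decomposed $(\Z/2\Z)^r$-covers with Jacobian isogenous to a power of a generic curve $E$}
\label{table}
\end{center}
\end{table}

Proposition \ref{types} and Theorems \ref{thlinear}, \ref{thquadratic} show that this list of genera is complete.

\begin{teor}\label{thlist}
For a generic elliptic curve in characteristic $2$, the attained genera are exactly $1$, $2$, $3$, $4$, $6$, $8$ and $12$.
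\end{teor}

The cover of genus $12$ has a simple plane model.

\begin{teor}\label{thtwelve}
Let $c\in k^*$, and let $E$ be the elliptic curve with $j(E)=c^{-3}$. The smooth projective model $X_c$ of
$$
y^4+y=c\left(x+\frac1{x^8+x^2}\right)
$$
has genus $12$, and there is an isogeny $E^{12}\to\Jac(X_c)$ whose kernel is killed by $24$.
\end{teor}

\begin{proof}
Put $h=\sqrt c$ and $u=h^3$, so that $E\simeq E_u$. Choose $s\in k$ with $s^4+s=h$, and put $a=hs^8$. Then
$$
a^4+ua=h^4(s^4+s)^8=h^{12}=u^4,
$$
so $a$ is a root of $v^4+uv+u^4$.

If $w^4+w=f$ and $\la\in\F_4$, the element $t=\la w+\la^2w^2$ satisfies $t^2+t=\la f$, and these elements $t$ generate the same extension as $w$. Moreover, $\la/x^2$ and $\la^2/x$ have the same Artin--Schreier class. Hence the function field of $C_{V_u}$ is generated over $k(x)$ by elements $z,w$ with
$$
z^4+z=hx,\qquad w^4+w=ax+1/x^2 .
$$
We eliminate $x$. Since $s^8+s^2=h^2=c$,
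$$
ax=s^8(z^4+z)=(s^2z)^4+s^2z+cz,\qquad \frac1{x^2}=\frac{c}{z^8+z^2}.
$$
Thus the function field is $k(z,y)$, where $y=w+s^2z$ satisfies
$$
y^4+y=c\left(z+\frac1{z^8+z^2}\right).
$$
So $X_c\simeq C_{V_u}$. By Theorem \ref{thquadratic} it has genus $12$, and its twelve elliptic quotients $C_f$ are $3$-isogenous to $E$. We compose the product of these $3$-isogenies with the isogeny \eqref{decomp}, whose kernel is killed by $8$.
\end{proof}

There are supersingular curves of every genus in characteristic $2$ \cite{gv2}. Together with Theorem \ref{thquadratic}, this gives a statement with no restriction on $E$.

\begin{cor}
For every elliptic curve $E$ over an algebraically closed field of characteristic $2$, both $E^6$ and $E^{12}$ are isogenous to Jacobians.
\end{cor}

Over a finite field the construction needs no extension of scalars, provided that the trace satisfies two congruences.

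\begin{teor}\label{thfinite}
Let $q$ be a power of $4$, and let $t$ be an integer such that
$$
t^2<4q,\qquad t\equiv1\pmod4,\qquad t^2\equiv4q\pmod 9 .
$$
For $g=6$ and $g=12$, the isogeny class over $\F_q$ with Weil polynomial $(x^2-tx+q)^g$ contains a Jacobian.
\end{teor}

\begin{proof}
Let $\pi$ be a root of $x^2-tx+q$, and let $\calO$ be the maximal order of $\Q(\pi)$. Since $t$ is odd, there is an ordinary curve $E/\F_q$ with trace $t$ and endomorphism ring $\calO$ \cite[Ch.~4]{wa}. The discriminant of $\calO$ is not divisible by $9$, whereas that of $\Z[\pi]$ is. Hence $\pi\in\Z+3\calO$, and $\pi$ acts on $E[3]$ as a scalar.

The four quotients of $E$ by subgroups of order $3$ are therefore defined over $\F_q$. Their invariants form a set $a+\F_4h\subseteq\F_q$. Each quotient has $q+1-t\equiv0\pmod4$ points. By Lemma \ref{twist}, $E_v$ is $\F_q$-isogenous to $E$ for every $v\in a+\F_4h$. The functions in \eqref{space} have coefficients in $\F_q$, so the cover and the isogeny \eqref{decomp} are defined over $\F_q$, and the elliptic quotients are $\F_q$-isomorphic to curves $E_v$ of this kind. It remains to take $|K|=2$ or $4$.
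\end{proof}

\begin{rem}
For $q=16$ and $t=1$ the theorem gives a curve of genus $12$ with $17-12=5$ rational points. One can compare this with a direct count on $X_1$. It has one point over each $x\in\mathbb P^1(\F_4)$. For $x\in\F_{16}\setminus\F_4$, the trace of $x+(x^4+x)^{-2}$ to $\F_4$ is $x^4+x\neq0$, so there is no rational point over $x$.
\end{rem}

We end with the Corollary of the introduction. The proof uses the classical fact that non-isomorphic elliptic curves with complex multiplication can have isomorphic squares.

\begin{cor}
For every $N$ there are $N$ pairwise non-isomorphic curves $X_c$ over $\fb$ whose Jacobians are isomorphic as unpolarized abelian varieties.
\end{cor}

\begin{proof}
Let $d$ be the product of $7$ and $m$ distinct primes congruent to $1$ modulo $8$, and let $\calO$ be the maximal order of $\Q(\sqrt{-d})$. By genus theory, its class group has $2^m$ elements of order dividing $2$. The prime $2$ splits in $\calO$, so there is an ordinary curve $E/\fb$ with endomorphism ring $\calO$. The functor $M\mapsto\Hom_\calO(M,E)$ is additive, and it sends ideals in different classes to non-isomorphic elliptic curves \cite[Ch.~4]{wa}, \cite[Appendix]{lauter}. If $\mathfrak a^2$ is principal, then $\mathfrak a\oplus\mathfrak a\simeq\calO^2$. Thus there are $2^m$ non-isomorphic curves $E'$ with $(E')^2\simeq E^2$.

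For each $E'$ choose $c$ with $j(E')=c^{-3}$. By Theorem \ref{thtwelve}, $\Jac(X_c)$ is a quotient of $(E')^{12}\simeq E^{12}$ by a subgroup scheme of
$$
E^{12}[24]\simeq\left(\mu_8\times\Z/8\Z\times(\Z/3\Z)^2\right)^{12}.
$$
This group scheme has a finite number $N_1$ of subgroup schemes, independent of $m$. Hence at least $2^m/N_1$ of the curves $E'$ give isomorphic Jacobians.

On the other hand, $E'$ is $3$-isogenous to a quotient of $X_c$ by a group of automorphisms. The order of the automorphism group of a curve of genus $12$ is bounded. So each isomorphism class of curves $X_c$ arises from at most $N_2$ curves $E'$, where $N_2$ is an absolute constant. It suffices to take $2^m\ge NN_1N_2$.
\end{proof}

\end{document}
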